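\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\def\calP{\mathcal{P}}
\def\calT{\mathcal{T}}
\def\calK{\mathcal{K}}
\def\bbR{\mathbb{R}}
\def\spm{\mathrm{SPM}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{Computing the Geodesic Diameter of a Polygonal Domain\\ in $O(n^{5.5+\epsilon})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calP$ be a polygonal domain with $n$ vertices and $h\geq 1$ holes. We study the problem of computing its geodesic diameter exactly, that is, finding two points of $\calP$ whose shortest path is as long as possible. The fastest published algorithm takes $O(n^{7.4+\epsilon})$ time, for any constant $\epsilon>0$ [Bae, Korman, and Okamoto, DCG 2013; de Berg, Miltzow, and Staals, SoCG 2024]. We give a randomized algorithm with expected running time $O(n^{5+\epsilon}\sqrt{h})$, which is $O(n^{5.5+\epsilon})$ for every $h$. If one of the two points must lie on the boundary of $\calP$, the expected time drops to $O(n^{4+\epsilon}\sqrt h)$, and if both must, it drops to $O(n^{3+\epsilon})$. The earlier bounds for these two cases are $O(n^5\log n)$ and $O(n^{4+\epsilon})$ [Wang, ESA 2026].
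\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\calP$ be a closed, bounded, connected polygonal region in the plane with $n$ vertices and $h\geq 1$ holes. For $s,t\in\calP$, the {\em geodesic distance} $d(s,t)$ is the Euclidean length of a shortest path from $s$ to $t$ in $\calP$. We write $\epsilon$ for a positive constant that can be made as small as desired.

\paragraph{Geodesic diameter.}
The {\em geodesic diameter} of $\calP$ is $\max_{s,t\in\calP}d(s,t)$, and a pair attaining it is a {\em diametral pair}. When there are holes, both points of a diametral pair may lie in the interior of $\calP$, where they are joined by at least five shortest paths~\cite{BKO}. Answering a question of Mitchell, Bae, Korman, and Okamoto~\cite{BKO} gave the first algorithms for the problem, with running times $O(n^{7.73})$ and $O(n^7(h+\log n))$. They generate $O(n^7)$ candidate pairs and evaluate each by a shortest path query. De Berg, Miltzow, and Staals~\cite{BMS} sped up these queries and obtained $O(n^{7.4+\epsilon})$ time.

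We compute the diameter and a diametral pair in $O(n^{5+\epsilon}\sqrt h)$ expected time. Randomization affects only the running time; the output is always exact.

\paragraph{The boundary-domain case.}
Here $s$ must lie on the boundary $\partial\calP$, while $t$ is arbitrary. Bae et al.~\cite{BKO} solved this case in about $O(n^{5.91})$ time, and Wang~\cite{Wang26} recently reduced this to $O(n^5\log n)$. We obtain $O(n^{4+\epsilon}\sqrt h)$ expected time.

\paragraph{The boundary-boundary case.}
When both points must lie on $\partial\calP$, the earlier bounds are $O(n^5\log n\log^* n)$~\cite{BKO} and $O(n^{4+\epsilon})$~\cite{Wang26}. We obtain $O(n^{3+\epsilon})$ expected time.

\subsection{Related work}

In a simple polygon, the diameter is attained by two vertices and can be found in linear time~\cite{HS97}. For domains with holes, an $O(n^4\log n)$ bound was claimed in~\cite{KP}, but that attempt is reported in~\cite{BKO} to have failed. A $(1-\delta)$-approximation can be computed in near-linear time for fixed $\delta>0$~\cite{GKL}. On the surface of a convex polyhedron, the exact diameter was computed in $O(n^8\log n)$ time by Agarwal, Aronov, O'Rourke, and Schevon~\cite{AAOS} and in $O(n^7\log n)$ time by Cook and Wenk~\cite{CW}.

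Our techniques come from work on two-point shortest path queries. Chiang and Mitchell~\cite{CM} used the overlay of the shortest path maps of all vertices, which has $O(n^4)$ cells. De Berg et al.~\cite{BMS} introduced cuttings of these maps. For convex polyhedra, Wang~\cite{Wang25} used a cutting with about $n^2$ cells to share one lower envelope of $O(n)$ functions among all the overlay cells inside a cutting cell. In the same paper he followed the sequence tree of Chen and Han~\cite{CH} as the source moves along an edge, locating its changes by means of face-constrained shortest paths. That paper treats neither polygonal domains nor diameters. We adopt both of these ideas, but we do not rely on its theorems. The boundary-boundary algorithm of~\cite{Wang26} also splits the problem into lower envelopes of $O(n)$ functions each.

\subsection{An overview of our approach}

Unless $s$ sees $t$, the distance $d(s,t)$ equals
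\[ f_{uv}(s,t)=|su|+d(u,v)+|vt|, \]
where $u$ and $v$ are the first and last vertices of a shortest path. A cutting divides $\calP$ into $O(n^2)$ cells $\sigma$ such that only $O(n)$ of these functions are needed for $s\in\sigma$. Two difficulties remain.

\paragraph{Visibility.}
The function $f_{uv}$ may be used only where $v$ sees $t$, and the visibility polygons have total size up to $\Theta(n^2)$. We therefore send a beam of rays from $v$ through a triangulation of $\calP$. When the beam hits a vertex $w$, the ``one angle one split'' rule of~\cite{CH} usually lets us discard one of its two halves. However, the half to discard depends on $s$. When $s$ crosses a single bisector, the choice may change for many beams at once, so it does not suffice that few bisectors cross $\sigma$.

Our main observation (Lemma~\ref{lem:rival}) is that these changes are controlled by $O(n^2)$ straight segments. They are obtained by {\em extending} the radial edges of certain constrained shortest path maps beyond the bisectors where they end. If at most $n$ of these segments meet $\sigma$, then $O(n)$ splits serve all points of $\sigma$ simultaneously. In a suitable triangulation, each resulting beam crosses $O(\sqrt h\log n)$ triangles. This is the only source of the factor $\sqrt h$.

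\paragraph{Maximization.}
For a cell and a triangle we now have $k$ four-variate functions with simple domains. The general bound on the size of their lower envelope is $O(k^{4+\epsilon})$, which is too large. Instead, we test whether the envelope exceeds a given value $z$. If no vertex lies in the horizontal strip spanned by $\sigma$, this reduces to examining the region between two envelopes of {\em trivariate} functions. That region has complexity $O(k^{3+\epsilon})$ by a theorem of Koltun and Sharir~\cite{KS}. When the subproblems are tested in random order, only $O(\log n)$ of them, in expectation, have to be solved exactly.

\paragraph{Outline.}
Section~\ref{sec:pre} collects the known tools. Section~\ref{sec:cell} describes the shortest paths that start in one cell. Section~\ref{sec:general} gives the algorithm for the general case, and Section~\ref{sec:boundary} treats the two boundary cases.

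\section{Preliminaries}\label{sec:pre}

We call the vertices and edges of $\calP$ {\em obstacle vertices} and {\em obstacle edges}. Two points $p,q$ {\em see} each other if the segment $\overline{pq}$ lies in $\calP$; otherwise the pair $(p,q)$ is {\em blocked}. The blocked pairs form a relatively open subset of $\calP\times\calP$. We write $|pq|$ for the length of $\overline{pq}$ and $\cl X$ for the closure of a set $X$. As usual for this problem, we work on a real RAM in which operations on semialgebraic sets of constant complexity take constant time.

In $O(n^2\log n)$ time we compute the visibility polygons of all obstacle vertices and the distances between all pairs of them~\cite{HS99}. Within the same time we build a structure that tests in $O(\log n)$ time whether a pair is blocked~\cite{PV} (see also~\cite{BMS}). Let $z_0$ be the largest geodesic distance between two obstacle vertices. It is at least the Euclidean diameter of $\calP$, so {\em every pair with $d(s,t)>z_0$ is blocked}.

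\paragraph{Shortest path maps.}
Let $S$ be a nonempty set of obstacle vertices, called {\em sites}, with weights $c_v\geq0$. Put $F_v(x)=d(x,v)+c_v$ and $F=\min_{v\in S}F_v$. The shortest path map of $S$ has size $O(n)$ and can be computed in $O(n\log n)$ time~\cite{HS99}. Joining each vertex of each region to the root of that region subdivides $\calP$ into $O(n)$ open {\em sectors} with the following properties.
\begin{itemize}
\item A sector $T$ has an {\em apex} $a$, which is an obstacle vertex, and a {\em base}, which is a segment or a hyperbolic arc. It is the union of the open segments from $a$ to the interior points of the base. On $\cl T$ we have $F(x)=|xa|+F(a)$.
\item The base either lies on an obstacle edge or is also the base of a second sector. In the latter case, the two apexes are seen in different directions from every interior point of the base.
\end{itemize}
The {\em site of $T$} is a site $v$ with $F_v(a)=F(a)$, with ties broken arbitrarily. Then $F_v=F$ on $\cl T$. The {\em wedge of $T$} is the unbounded open wedge at $a$ spanned by $T$. Along each of its two bounding rays, take the longest segment in $\calP$ that starts at $a$. These two segments are the {\em chords} of $T$. A chord may reach far beyond $T$. We write $\spm(v)$ for the map of a single site $v$ of weight $0$.

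\begin{observation}\label{obs:chords}
If a connected open set $\sigma\subseteq\calP$ meets $c$ chords of a map, counted separately for each sector, then it meets $O(1+c)$ sectors of that map.
\end{observation}
\begin{proof}
Merge every two sectors that share a base. Each resulting region is bounded by pieces of its own chords and of $\partial\calP$. Hence a region that meets $\sigma$ either contains $\sigma$ or has a chord meeting $\sigma$.
\end{proof}

\paragraph{A triangulation with low stabbing number.}
Hershberger and Suri~\cite{HS95} construct, within $O(n^2)$ time, a Steiner triangulation of $\calP$ with $O(n)$ triangles such that every segment in $\calP$ crosses at most $\kappa=O(\sqrt h\log n)$ triangles. We fix such a triangulation $\calT$. We denote by $\deg(v)$ the number of its triangles incident to $v$.

\paragraph{Cuttings and decompositions.}
Given a multiset of $m$ lines and a parameter $1\leq r\leq m$, the plane can be divided in $O(mr)$ time into $O(r^2)$ possibly unbounded triangles, the interior of each meeting at most $m/r$ of the lines~\cite{Chazelle}. This is a {\em $(1/r)$-cutting}. We also use two results on semialgebraic sets of constant complexity.
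\begin{description}
\item[(D)] For $m$ such sets in $\bbR^j$, with $2\leq j\leq 4$, the complement of their union can be partitioned into $O(m^{j+\epsilon})$ connected cells of constant complexity in $O(m^{j+\epsilon})$ expected time. This is the standard consequence, by recursive random sampling, of the bounds on vertical decompositions~\cite{CEGS,Koltun}.
\item[(S)] Consider $m$ possibly partially defined trivariate functions of constant complexity, divided into two families. The region of $\bbR^4$ above all graphs of the first family and below all graphs of the second has combinatorial complexity $O(m^{3+\epsilon})$~\cite{KS}.
\end{description}

\section{Shortest paths from a cell}\label{sec:cell}

This section shows that, for a suitable triangle $\sigma$, the distances from all points of $\sigma$ can be described by few simple functions.

A {\em patch} is a function $f_{uv}$ together with a {\em domain} $A\times B$. Here $A$ and $B$ are closed convex polygons or segments of constant size, $u$ sees all of $A$, and $v$ sees all of $B$. Thus $f_{uv}\geq d$ on the domain. Let $X,Y\subseteq\calP$ be closed triangles or segments. A list of patches with domains in $X\times Y$ {\em describes} $X\times Y$ if every blocked pair $(s,t)\in X\times Y$ lies in the domain of a patch whose value at $(s,t)$ is $d(s,t)$.

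Domains are closed and all the functions are continuous. It therefore suffices to check this condition on a dense set of blocked pairs, and it then also holds for limits of blocked pairs.

\subsection{Corner maps and light cells}

A {\em corner} is a pair $g=(\Delta,w)$, where $\Delta\in\calT$ and $w$ is a vertex of $\Delta$. Let $e$ be the edge of $\Delta$ opposite $w$. Let $S_g$ be the set of obstacle vertices $v$ such that the open segment $\overline{vw}$ lies in the interior of $\calP$ and crosses the interior of $e$. Different members of $S_g$ cross $e$ at different points. We order them from left to right by these points, looking from $e$ towards $w$.

If $S_g\neq\emptyset$, let $M_g$ be the shortest path map of $S_g$ with weights $c_v=|vw|$. It records shortest paths to $w$ that are constrained to arrive through $\Delta$, and it plays the role of the face-constrained paths in~\cite{MMP,Wang25}. Whenever a corner is under discussion, we write
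\[ F_v(x)=d(x,v)+|vw| \qquad (v\in S_g). \]

To each corner $g=(\Delta,w)$ we attach the map $M_g$ and, if $w$ is an obstacle vertex, its own copy of $\spm(w)$. This gives $O(n)$ maps. Let $\calK$ be the multiset of all their chords, so $|\calK|=O(n^2)$. The maps, the chords, and the values $F_v(u)$ for all corners, sites $v$, and obstacle vertices $u$ can be computed in $O(n^3)$ time.

A {\em light cell} is an open triangle $\sigma\subseteq\calP$ that meets at most $n$ chords of $\calK$. We fix a light cell $\sigma$ for the rest of this section. By Observation~\ref{obs:chords}, summed over all the maps,
\begin{equation}\label{eq:light}
\text{only $O(n)$ sectors meet $\sigma$ or have a chord that meets $\sigma$.}
\end{equation}

\subsection{Stems and their stability}

Let $u$ be an obstacle vertex. A {\em view} of $u$ is a connected component of the interior of the set of points of $\sigma$ that see $u$. Since $\sigma$ is convex and lies in $\calP$, a ray from $u$ that reaches $\sigma$ unobstructed also passes through it unobstructed. So each view is the intersection of $\sigma$ with an open wedge at $u$.

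A {\em stem} is a triple $(u,v,\omega)$, where $\omega$ is a view of $u$ that meets a sector of $\spm(v)$ with apex $u$. We allow $u=v$. The stem represents the paths that go straight from a point of $\omega$ to $u$ and then follow a shortest path to $v$.

The stem is {\em unstable} at a corner $g$ if $M_g$ has a sector $T$ with apex $u$ and site $v$ such that $T$ or one of its chords meets $\omega$. Otherwise it is {\em stable} at $g$.

\begin{lemma}\label{lem:count}
The sum of $\deg(v)$ over all stems $(u,v,\omega)$ is $O(n)$. There are $O(n)$ pairs consisting of a stem and a corner at which it is unstable.
\end{lemma}
\begin{proof}
Let $T$ be a sector with apex $u$. The set $T\cap\sigma$ has $O(1)$ components, and each lies in one view of $u$. A chord of $T$ lies on a ray from $u$, so it meets at most one view of $u$. Thus $T$ and its chords meet $O(1)$ views of $u$.

Consequently, each sector of $\spm(v)$ that meets $\sigma$ gives rise to $O(1)$ stems. Our collection contains $\deg(v)$ copies of $\spm(v)$, so the first claim follows from~\eqref{eq:light}. A sector of $M_g$ determines $g$, $u$, and $v$, and hence accounts for $O(1)$ unstable pairs. So the second claim also follows from~\eqref{eq:light}.
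\end{proof}

The next lemma is the reason for extending the sides of sectors to chords. It provides a single competitor of $v$ that works for the whole view.

\begin{lemma}\label{lem:rival}
Suppose that $(u,v,\omega)$ is stable at $g$ and $v\in S_g$. Then there is a site $v'\in S_g\setminus\{v\}$, called the {\em rival}, with the following property: for every $s\in\omega$, the segment $\overline{su}$ contains a point $x$ with $F_{v'}(x)\leq F_v(x)$.
\end{lemma}
\begin{proof}
If $F_{v'}(u)\leq F_v(u)$ for some $v'\neq v$, take this $v'$ and $x=u$. So assume that $v$ is the unique nearest site at $u$. By continuity, $F=F_v$ in a neighborhood of $u$.

By the definition of a stem, $\omega$ meets a sector $T_0$ of $\spm(v)$ with apex $u$. Choose $s_0\in\omega\cap T_0$ such that $\overline{us_0}$ overlaps no edge of $M_g$. A short initial part of the open segment $\overline{us_0}$ lies in a single sector $T$ of $M_g$, and it also lies in $T_0$. Near this part, $F(x)=F_v(x)=|xu|+F_v(u)$. Hence the apex of $T$ is $u$, and its site is $v$.

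By stability, $\omega$ meets neither $T$ nor its chords. Every point of $\omega$ sees $u$, so a point of $\omega$ on a bounding ray of the wedge of $T$ would lie on a chord. Since $\omega$ is connected and $s_0$ lies in the wedge, all of $\omega$ lies in the wedge. As $\omega\cap T=\emptyset$, every segment $\overline{su}$ with $s\in\omega$ contains an interior point $x(s)$ of the base of $T$.

This base cannot lie on an obstacle edge, because then $\overline{us}$ would have to end at $x(s)\in\partial\calP$. So it is shared with a second sector $T'$. Let $u'$ and $v'$ be the apex and site of $T'$. For every $s\in\omega$,
\[ F_{v'}(x(s))=F(x(s))\leq F_v(x(s)). \]

It remains to show that $v'\neq v$. Otherwise, a shortest path from $x(s_0)$ to $v$ starts towards $u'$. But $x(s_0)\in T_0$, so all such paths start towards $u$. These two directions differ, a contradiction.
\end{proof}

The proof also finds the rival in $O(\log n)$ time. We look up the two nearest sites at $u$ and, if necessary, locate the direction of $\omega$ among the sectors of $M_g$ with apex $u$.

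\subsection{Window trees}

A {\em window} of an obstacle vertex $v$ is a pair $(W,e)$, where $W$ is a nonempty open wedge at $v$ and $e$ is an edge of $\calT$. We require that every ray of $W$ meets the interior of $e$ transversally, and that it runs in the interior of $\calP$ until then. Suppose that $e\not\subseteq\partial\calP$. The {\em next corner} of the window is $(\Delta,w)$, where $\Delta$ is the triangle that the rays enter through $e$, and $w$ is its vertex opposite $e$. If $w\in W$, then $v$ is a site of this corner.

We need the following form of the ``one angle one split'' rule~\cite{CH}. It also holds with left and right exchanged.

\begin{lemma}\label{lem:split}
Let $(W,e)$ be a window of $v$ with next corner $g=(\Delta,w)$, and suppose that $w\in W$. Let $p\in W$ be an interior point of the edge of $\Delta$ to the right of $w$. If a shortest path from a point $x$ to $p$ ends with the segment $\overline{vp}$, then $F_v(x)<F_{v'}(x)$ for every $v'\in S_g$ to the right of $v$.
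\end{lemma}
\begin{proof}
The interior of the triangle $vwp$ and its open side $\overline{vp}$ are swept by rays of $W$ before these rays leave $\Delta$. They therefore contain no obstacle vertex. Since $v'$ is to the right of $v$, the segment from $w$ to $v'$ starts into this triangle. It cannot end there, so it crosses the open side $\overline{vp}$ at a point $y$.

The point $y$ is on the given shortest path, so $d(x,v)+|vy|\leq d(x,v')+|v'y|$. As $y$ is not on the line $vw$,
\[ F_v(x)<d(x,v)+|vy|+|yw|\leq d(x,v')+|v'y|+|yw|=F_{v'}(x). \qedhere\]
\end{proof}

\paragraph{The construction.}
For each stem $(u,v,\omega)$ we grow $\deg(v)$ trees of windows of $v$. Each triangle incident to $v$ gives a root, consisting of its angle at $v$ and its edge opposite $v$. A window $(W,e)$ with $e\subseteq\partial\calP$ is a leaf. For any other window, let $g=(\Delta,w)$ be its next corner.
\begin{enumerate}
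\item If $w\notin W$, all rays of $W$ leave $\Delta$ through the same edge $e'$. The only child is $(W,e')$.
\item If $w\in W$, the ray through $w$ divides $W$ into a left half and a right half. Each half forms a window with the edge through which it leaves $\Delta$. If the stem is unstable at $g$, both are children. If it is stable, we discard the half on the side of the rival and keep the other as the only child.
\end{enumerate}

We then form a list $L(\sigma,\Delta)$ for each $\Delta\in\calT$. A root that comes from $\Delta$ contributes the patch $f_{uv}$ with domain $\cl\omega\times\Delta$. A window $(W,e)$ whose next corner belongs to $\Delta$ contributes $f_{uv}$ with domain $\cl\omega\times\cl(W\cap\Delta)$. This patch uses all of $W$, even if one half is discarded on leaving $\Delta$.

For Section~\ref{sec:boundary}, we also form a list $L(\sigma,b)$ for each obstacle edge $b$. A leaf $(W,e)$ with $e\subseteq b$ contributes $f_{uv}$ with domain $\cl\omega\times\cl(W\cap e)$. A stem whose vertex $v$ is an endpoint of $b$ contributes $f_{uv}$ with domain $\cl\omega\times b$.

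\begin{lemma}\label{lem:lists}
For a light cell $\sigma$, these lists can be computed in $O(n^2\log n)$ time, and they have the following properties.
\begin{enumerate}
\item For each triangle $Y\in\calT$ and each obstacle edge $Y$, the list $L(\sigma,Y)$ describes $\cl\sigma\times Y$.
\item $|L(\sigma,\Delta)|=O(n)$ for each $\Delta\in\calT$, and $\sum_{\Delta}|L(\sigma,\Delta)|=O(n\kappa)$.
\item $\sum_b|L(\sigma,b)|=O(n)$, where $b$ ranges over the obstacle edges.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with the first property. Let $(s,t)\in\sigma\times Y$ be blocked. By density, we may assume that $s$ lies in a sector of every map. We may also assume that $t$ is in the relative interior of $Y$ and lies on no line through two vertices of $\calT$, apart from the line supporting $Y$ when $Y$ is an edge.

Let $v$ be the last obstacle vertex on a shortest path from $s$ to $t$. Let $u$ be the apex of the sector of $\spm(v)$ containing $s$, and let $\omega$ be the view of $u$ containing $s$. Then $(u,v,\omega)$ is a stem, and $d(s,t)=f_{uv}(s,t)$. Let $\pi$ be a shortest path that starts with $\overline{su}$ and ends with $\overline{vt}$. If $Y$ is an edge with endpoint $v$, we are done. Otherwise, $\overline{vt}$ contains no vertex of $\calT$ other than $v$, and it starts in the wedge of a root.

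Follow $\overline{vt}$ down the tree. Suppose that it leaves some triangle at a point $p$ in a discarded half, say the right half. Then the stem is stable at the corresponding corner, and its rival $v'$ is to the right of $v$. By Lemma~\ref{lem:rival}, some $x\in\overline{su}$ has $F_{v'}(x)\leq F_v(x)$. But the part of $\pi$ from $x$ to $p$ is a shortest path ending with $\overline{vp}$, which contradicts Lemma~\ref{lem:split}. So every edge of $\calT$ that $\overline{vt}$ meets after $v$ is met within a window of the tree. Hence $(s,t)$ lies in the domain of a patch $f_{uv}$ of $L(\sigma,Y)$.

For the size bounds, we count leaves. By Lemma~\ref{lem:count}, there are $O(n)$ roots in total. A window has two children only if its stem is unstable at its next corner $(\Delta,w)$ and its wedge contains $w$. For a fixed stem, the windows whose wedges contain the ray through $w$ lie on one path of one tree, and this ray enters $\Delta$ only once. Thus each unstable pair causes at most one branching. By Lemma~\ref{lem:count}, there are $O(n)$ leaves in total. This gives the third property.

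All windows on a root-to-leaf path share a ray. So the path has at most $\kappa$ windows and contributes at most one patch to each $L(\sigma,\Delta)$. This gives the second property.

Finally, the views are obtained from the visibility polygons, and the stems and unstable pairs are found by scanning the $O(n^2)$ sectors. This takes $O(n^2\log n)$ time. Each of the $O(n\kappa)$ windows is then processed in $O(\log n)$ time.
\end{proof}

\section{Geodesic diameter -- the general case}\label{sec:general}

We first show how to handle one list of patches, and then assemble the algorithm.

\subsection{The subproblem for one list}\label{sec:sub}

Suppose that a list $L$ describes $X\times Y$. Put $k=|L|+1$ and $j=\dim X+\dim Y$. The {\em value} of this subproblem is the maximum of $d$ on $X\times Y$. Let $G(s,t)$ be the minimum value of a patch whose domain contains $(s,t)$, or $\infty$ if there is no such patch. For $z\geq z_0$, define
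\[ \Omega_z=\{(s,t)\in X\times Y : d(s,t)>z\},\qquad \Omega'_z=\{(s,t)\in X\times Y : G(s,t)>z\}. \]
Since $G\geq d$, we have $\Omega_z\subseteq\Omega'_z$. The two sets can differ, because patches do not represent straight paths. The difference is easy to recognize.

\begin{observation}\label{obs:components}
A pair in $\Omega'_z$ belongs to $\Omega_z$ if and only if it is blocked. Every connected subset of $\Omega'_z$ is either contained in $\Omega_z$ or disjoint from it.
\end{observation}
\begin{proof}
All pairs of $\Omega_z$ are blocked, since $z\geq z_0$. Moreover, $G=d$ at blocked pairs and at their limits. This proves the first claim and shows that $\Omega_z$ is closed in $\Omega'_z$. It is also open in $\Omega'_z$, because $d$ is continuous.
\end{proof}

The following lemma gives a slow exact method and a simple test.

\begin{lemma}\label{lem:simple}
\begin{enumerate}
\item If the value exceeds $z_0$, then it and a pair attaining it can be found in $O(k^{j+1+\epsilon}\log n)$ expected time.
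\item Given $z\geq z_0$, we can decide whether the value exceeds $z$ in $O(k^{j+\epsilon}\log n)$ expected time.
\end{enumerate}
\end{lemma}
\begin{proof}
For each patch $f$, consider the part of its domain where $f>z_0$ and no other patch has a smaller value. This is the complement of a union of $O(k)$ sets of constant complexity, so we can partition it by (D). Each cell lies in $\Omega'_{z_0}$. Test one pair from each cell, and keep the cell if that pair is blocked. By Observation~\ref{obs:components}, the cells kept over all patches cover $\Omega_{z_0}$, and $f=d$ on each of them. Maximizing $f$ over the closure of each kept cell proves the first claim.

For the second claim, partition $\Omega'_z$ by (D) and test one pair from each cell.
\end{proof}

For $j=4$ this test is too slow, and we now save a factor of $k$. Let $X=\cl\sigma$ and $Y=\Delta\in\calT$. Call $\sigma$ {\em level} if the smallest open horizontal strip containing $\sigma$ contains no obstacle vertex. Every obstacle vertex is then {\em below} or {\em above} this strip. The next lemma also holds with the two directions exchanged.

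\begin{lemma}\label{lem:monotone}
Let $\sigma$ be level, let $u$ be an obstacle vertex below its strip, and let $\omega$ be a view of $u$. If $s'\in\cl\omega$ and $s\in\cl\sigma$ lies vertically below $s'$, then $d(s,u)\leq|s'u|$.
\end{lemma}
\begin{proof}
Shrinking the segment $\overline{ss'}$ slightly towards a point of $\omega$ keeps it vertical. By continuity, we may therefore assume that $s'\in\omega$ and $s\in\sigma$. Then $\overline{s'u}\setminus\{u\}$ lies in the interior of $\calP$.

Move a point $y$ from $s'$ towards $u$ until it reaches $u$ or the segment $\overline{sy}$ first touches $\partial\calP$. In either case, $\overline{sy}$ lies in $\calP$ and contains an obstacle vertex. This vertex is not higher than $s'$, so it is below the strip. Hence $y$ is lower than $s$, and so $|sy|\leq|s'y|$. Therefore $d(s,u)\leq|sy|+|yu|\leq|s'u|$.
\end{proof}

Write $s=(s_x,s_y)$. Call a subset of $\bbR^4$ {\em monotone} if it is closed under decreasing $s_y$, or closed under increasing $s_y$. We need an algorithmic form of (S). It follows by the method of Agarwal, Aronov, and Sharir~\cite{AAS}, which we recall for completeness.

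\begin{lemma}\label{lem:sandwich}
Let $C_1,\ldots,C_k$ be closed monotone semialgebraic sets of constant complexity, and let $Z=(\cl\sigma\times\Delta)\setminus\bigcup_iC_i$. In $O(k^{3+\epsilon})$ expected time we can compute $O(k^{3+\epsilon})$ points of $Z$, at least one in each connected component.
\end{lemma}
\begin{proof}
Add the six closed halfspaces outside the facets of $\cl\sigma\times\Delta$, which are also monotone. As usual, we obtain general position symbolically: replace each set by its closed $\eta_i$-neighborhood, for independent infinitesimals $\eta_i>0$. The sets remain monotone and of constant complexity. The closure of the new complement lies in $Z$, and each component of $Z$ contains a component of the new complement. The points we report may have infinitesimal coordinates, which does not affect the cost of comparisons.

Divide the boundary of each set into $O(1)$ smooth cells. Every component of the complement is bounded, so it has a two-dimensional face on its boundary. It suffices to compute all such faces. Each lies on the intersection of two boundaries or on a two-dimensional cell of one boundary. So there are $O(1)$ surfaces to examine for each pair of sets and for each single set. We may assume that each surface projects injectively to a plane.

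On each surface, insert the other sets in random order and maintain a trapezoidal decomposition of the uncovered part. By the analysis of Clarkson and Shor~\cite{CS}, this takes expected time $O(\sum_{r\leq k}kN_r/r^2)$, where $N_r$ is one plus the expected number of trapezoids after $r$ insertions.

By (S), the complement of the union of any $r+2$ of the sets has complexity $O(r^{3+\epsilon})$. Each of its vertices and edges lies on $O(1)$ of the surfaces. Hence the average of $N_r$ is $O(r^{1+\epsilon})$ over the $O(k^2)$ pairs, and $O(r^{2+\epsilon})$ over the $O(k)$ single sets. Summing gives $O(k^{3+\epsilon})$ expected time. We report one point from each final trapezoid.
\end{proof}

\begin{lemma}\label{lem:decision}
Let $\sigma$ be a level light cell, and let $L=L(\sigma,\Delta)$. Given $z\geq z_0$, we can decide whether the value exceeds $z$ in $O(k^{3+\epsilon}\log n)$ expected time.
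\end{lemma}
\begin{proof}
Consider a patch $f_{uv}$ with domain $\cl\omega\times B$. If $u$ is below the strip of $\sigma$, define
\[ C=\{(s,t) : t\in B \text{ and there is } s'\in\cl\omega \text{ with } s'_x=s_x,\ s'_y\geq s_y,\ f_{uv}(s',t)\leq z\}. \]
If $u$ is above the strip, use $s'_y\leq s_y$ instead. The set $C$ is closed, monotone, and of constant complexity. Let $Z$ be the part of $\cl\sigma\times\Delta$ outside all these sets.

If $(s,t)\in C$ and $s\in\cl\sigma$, then Lemma~\ref{lem:monotone} gives
\[ d(s,t)\leq d(s,u)+d(u,v)+|vt|\leq f_{uv}(s',t)\leq z. \]
Thus $\Omega_z\subseteq Z$. Taking $s'=s$ shows that $Z\subseteq\Omega'_z$. By Observation~\ref{obs:components}, $\Omega_z$ is a union of components of $Z$. It is nonempty exactly when one of the points given by Lemma~\ref{lem:sandwich} is a blocked pair, and each point is tested in $O(\log n)$ time.
\end{proof}

\subsection{The original problem}\label{sec:original}

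\paragraph{The cells.}
Take the lines supporting the chords of $\calK$, with multiplicity. Add $n+1$ copies of the line supporting each obstacle edge and $n+1$ copies of the horizontal line through each obstacle vertex. This gives $m=O(n^2)$ lines. Compute a $(1/r)$-cutting with $r=m/n$. It has $O(n^2)$ cells and takes $O(n^3)$ time.

Each open cell meets at most $n$ of the lines, so it meets none of the added ones. Hence it is either disjoint from $\calP$ or a level light cell. The closures of the cells of the second kind cover $\calP$. We apply Lemma~\ref{lem:lists} to each of them, in $O(n^4\log n)$ total time. This yields $O(n^3)$ subproblems $\cl\sigma\times\Delta$, and the diameter is the largest of their values.

\paragraph{The main loop.}
We use the familiar random-order method for finding a maximum (see, e.g.,~\cite{Chan}). Start with $z=z_0$ and a pair of obstacle vertices at that distance. Visit the subproblems in uniformly random order. For each one, test by Lemma~\ref{lem:decision} whether its value exceeds $z$. If it does, solve it by Lemma~\ref{lem:simple}(1), and update $z$ and the pair. At the end, $z$ is the diameter and the stored pair is diametral.

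By Lemma~\ref{lem:lists}(2), for every cell $\sigma$ we have
\[ \sum_{\Delta\in\calT}(|L(\sigma,\Delta)|+1)^{3+\epsilon}=O(n^{2+\epsilon})\cdot O(n\kappa)=O(n^{3+\epsilon}\kappa). \]
So all the tests together take $O(n^{5+\epsilon}\kappa\log n)$ expected time.

The $i$-th subproblem is solved exactly only if its value is strictly larger than all earlier values, which happens with probability at most $1/i$. The expected number of exact solutions is therefore $O(\log n)$. Each takes $O(n^{5+\epsilon}\log n)$ expected time. Substituting $\kappa=O(\sqrt h\log n)$ and adjusting $\epsilon$, we obtain our main result.

\begin{theorem}\label{thm:main}
The geodesic diameter of a polygonal domain with $n$ vertices and $h\geq1$ holes, together with a diametral pair, can be computed in $O(n^{5+\epsilon}\sqrt h)$ expected time. In particular, $O(n^{5.5+\epsilon})$ expected time suffices for any number of holes.
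\end{theorem}

\section{Geodesic diameter -- the boundary cases}\label{sec:boundary}

Suppose now that $s$ must lie on $\partial\calP$. The cutting becomes one-dimensional, as in the edge-face case of~\cite{Wang25}, and $O(n)$ light cells suffice.

A chord that does not run along an obstacle edge can meet the interior of that edge only at its own endpoint. There are $O(n^2)$ chord endpoints. Cut $\partial\calP$ at the obstacle vertices and at $O(n)$ further points, so that the interior of each resulting segment $X$ contains at most $n$ chord endpoints, counted with multiplicity.

Erect on $X$ an open isosceles triangle $\sigma_X$ inside $\calP$. If its height is small enough, it meets only chords that end in the interior of $X$. A suitable height is found in $O(n^2)$ time by inspecting the chords and the obstacle edges. Then $\sigma_X$ is a light cell. We compute its lists by Lemma~\ref{lem:lists} and restrict their domains to $s\in X$. Over all $X$, this takes $O(n^3\log n)$ time. We then run the main loop of Section~\ref{sec:original}, with Lemma~\ref{lem:simple}(2) as the test. The initial value $z_0$ is still valid, since it is attained by two boundary points.

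\paragraph{The boundary-domain case.}
The subproblems are the products $X\times\Delta$ with $\Delta\in\calT$, so $j=3$. By Lemma~\ref{lem:lists}(2), the tests take $O(n^{3+\epsilon}\kappa\log n)$ expected time for each of the $O(n)$ segments $X$. In expectation there are $O(\log n)$ exact solutions, each taking $O(n^{4+\epsilon}\log n)$ expected time.

\paragraph{The boundary-boundary case.}
The subproblems are the products $X\times b$ with $b$ an obstacle edge, so $j=2$. By Lemma~\ref{lem:lists}(3), the tests take $O(n^{2+\epsilon}\log n)$ expected time for each $X$. Each exact solution takes $O(n^{3+\epsilon}\log n)$ expected time.

\medskip
Adjusting $\epsilon$ gives the bounds for both cases.

\begin{theorem}\label{thm:boundary}
Let $\calP$ be a polygonal domain with $n$ vertices and $h\geq 1$ holes. A pair maximizing $d(s,t)$ over $\partial\calP\times\calP$ can be computed in $O(n^{4+\epsilon}\sqrt h)$ expected time. A pair maximizing $d(s,t)$ over $\partial\calP\times\partial\calP$ can be computed in $O(n^{3+\epsilon})$ expected time.
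\end{theorem}

\begin{thebibliography}{99}

\bibitem{AAOS} P.~K. Agarwal, B.~Aronov, J.~O'Rourke, and C.~A. Schevon. Star unfolding of a polytope with applications. {\em SIAM Journal on Computing}, 26:1689--1713, 1997.

\bibitem{AAS} P.~K. Agarwal, B.~Aronov, and M.~Sharir. Computing envelopes in four dimensions with applications. {\em SIAM Journal on Computing}, 26:1714--1732, 1997.

\bibitem{BKO} S.~W. Bae, M.~Korman, and Y.~Okamoto. The geodesic diameter of polygonal domains. {\em Discrete and Computational Geometry}, 50:306--329, 2013.

\bibitem{BMS} S.~de Berg, T.~Miltzow, and F.~Staals. Towards space efficient two-point shortest path queries in a polygonal domain. In {\em Proceedings of the 40th International Symposium on Computational Geometry (SoCG)}, pages 17:1--17:16, 2024. Full version: arXiv:2303.00666.

\bibitem{Chan} T.~M. Chan. Geometric applications of a randomized optimization technique. {\em Discrete and Computational Geometry}, 22:547--567, 1999.

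\bibitem{Chazelle} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. {\em Discrete and Computational Geometry}, 9:145--158, 1993.

\bibitem{CEGS} B.~Chazelle, H.~Edelsbrunner, L.~J. Guibas, and M.~Sharir. A singly exponential stratification scheme for real semi-algebraic varieties and its applications. {\em Theoretical Computer Science}, 84:77--105, 1991.

\bibitem{CH} J.~Chen and Y.~Han. Shortest paths on a polyhedron. In {\em Proceedings of the 6th Annual Symposium on Computational Geometry (SoCG)}, pages 360--369, 1990.

\bibitem{CM} Y.-J. Chiang and J.~S.~B. Mitchell. Two-point Euclidean shortest path queries in the plane. In {\em Proceedings of the 10th Annual ACM-SIAM Symposium on Discrete Algorithms (SODA)}, pages 215--224, 1999.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. {\em Discrete and Computational Geometry}, 4:387--421, 1989.

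\bibitem{CW} A.~F. Cook IV and C.~Wenk. Shortest path problems on a polyhedral surface. {\em Algorithmica}, 69:58--77, 2014.

\bibitem{GKL} Y.~Gao, S.~Kisfaludi-Bak, and R.~Lid\'on. Computing the geodesic diameter of portalgons. arXiv:2612.09844, 2026.

\bibitem{HS95} J.~Hershberger and S.~Suri. A pedestrian approach to ray shooting: Shoot a ray, take a walk. {\em Journal of Algorithms}, 18:403--431, 1995.

\bibitem{HS97} J.~Hershberger and S.~Suri. Matrix searching with the shortest-path metric. {\em SIAM Journal on Computing}, 26:1612--1634, 1997.

\bibitem{HS99} J.~Hershberger and S.~Suri. An optimal algorithm for Euclidean shortest paths in the plane. {\em SIAM Journal on Computing}, 28:2215--2256, 1999.

\bibitem{KP} M.~Koivisto and V.~Polishchuk. Geodesic diameter of a polygonal domain in $O(n^4\log n)$ time. arXiv:1006.1998, 2010.

\bibitem{Koltun} V.~Koltun. Almost tight upper bounds for vertical decompositions in four dimensions. {\em Journal of the ACM}, 51:699--730, 2004.

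\bibitem{KS} V.~Koltun and M.~Sharir. The partition technique for overlays of envelopes. {\em SIAM Journal on Computing}, 32:841--863, 2003.

\bibitem{MMP} J.~S.~B. Mitchell, D.~M. Mount, and C.~H. Papadimitriou. The discrete geodesic problem. {\em SIAM Journal on Computing}, 16:647--668, 1987.

\bibitem{PV} M.~Pocchiola and G.~Vegter. The visibility complex. {\em International Journal of Computational Geometry and Applications}, 6:279--308, 1996.

\bibitem{Wang25} H.~Wang. Shortest paths on convex polyhedral surfaces. arXiv:2512.11299, 2025. Preliminary version in FOCS 2025.

\bibitem{Wang26} H.~Wang. Shortest path map equivalence decompositions and applications. arXiv:2607.03416, 2026. Preliminary version in ESA 2026.

\end{thebibliography}
\end{document}
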